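\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vn}{{\vec n}}
\newcommand{\vm}{{\vec m}}
\newcommand{\ve}{{\vec e}}
\newcommand{\cL}{\mathcal L}

\title{Multidimensional Toda Lattices:\\ A Short Proof in Continuous and Discrete Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aptekarev, Derevyagin, Miki and Van Assche that the recurrence coefficients of multiple orthogonal polynomials solve a multidimensional Toda lattice. It consists of one differentiation under the integral sign and two applications of the definition of a normal index. With a shift in place of the derivative, it also proves their discrete-time theorem.

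\medskip
\noindent\emph{Key words:} multiple orthogonal polynomials; normal index; recurrence relations; Toda lattice

\noindent\emph{Mathematics Subject Classification:} 42C05; 37K10; 39A14
\end{abstract}

\section{Introduction}

The semi-infinite Toda lattice in continuous time \cite{Toda},
\begin{gather}\label{toda}
\dot a_n=a_n(b_{n-1}-b_n),\qquad \dot b_n=a_n-a_{n+1},
\end{gather}
and in discrete time \cite{Hirota},
\begin{gather}\label{dtoda}
A_n^{t+1}+B_n^{t+1}=A_n^t+B_{n+1}^t,\qquad A_{n-1}^{t+1}B_n^{t+1}=A_n^tB_n^t,
\end{gather}
can be solved by means of \emph{orthogonal polynomials} (OPs). The recurrence coefficients of the monic OPs for $e^{-tx}d\mu(x)$ satisfy \eqref{toda}, an idea going back to \cite{KvM,Moser}, and the measures $x^td\mu(x)$ play the same role for \eqref{dtoda}. Aptekarev, Derevyagin, Miki and Van Assche \cite{ADMV} extended both facts to $r$ space variables by using \emph{multiple orthogonal polynomials} (m-OPs). The purpose of this paper is to simplify the proofs of their two theorems.

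Let $\mu_1,\dots,\mu_r$ be measures on the real line, not necessarily positive. Polynomials are assumed to be absolutely integrable with respect to every measure that occurs. For $\vm\in\mathbb Z_+^r$, the m-OP $P_\vm$ is the monic polynomial of degree $|\vm|=m_1+\dots+m_r$ such that
\begin{gather}\label{orth}
\cL_j[x^iP_\vm]:=\int x^iP_\vm(x)\,d\mu_j(x)=0,\qquad 0\le i<m_j,\qquad 1\le j\le r.
\end{gather}
The index $\vm$ is \emph{normal} if $P_\vm$ exists and is unique, and the system is \emph{perfect} if every index is normal. With $\ve_1,\dots,\ve_r$ the unit vectors, the \emph{nearest-neighbor recurrence relations} \cite{Ismail,VA11} read
\begin{gather}\label{rec}
xP_\vm=P_{\vm+\ve_k}+b_{\vm,k}P_\vm+\sum_{j=1}^ra_{\vm,j}P_{\vm-\ve_j},\qquad 1\le k\le r.
\end{gather}
As usual $a_{\vm,j}=0$ if $m_j=0$, and terms or hypotheses involving an index outside $\mathbb Z_+^r$ are omitted.

The main result of \cite{ADMV} is the following.

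\begin{Theorem}[{\cite[Theorem 1.1]{ADMV}}]\label{T1}
Let the indices $\vn$ and $\vn\pm\ve_1,\dots,\vn\pm\ve_r$ be normal for the measures
\begin{gather}\label{evol}
d\mu_j(x,t)=e^{-tx}d\mu_j(x,0),\qquad 1\le j\le r,
\end{gather}
for all $t$ in a neighborhood of $0$. Then in this neighborhood
\begin{gather}\label{mtoda}
\dot a_{\vn,k}=a_{\vn,k}(b_{\vn-\ve_k,k}-b_{\vn,k}),\qquad
\dot b_{\vn,k}=\sum_{j=1}^r(a_{\vn,j}-a_{\vn+\ve_k,j}),\qquad 1\le k\le r.
\end{gather}
If the system \eqref{evol} is perfect for all $t\ge0$, then the Cauchy problem for \eqref{mtoda} has a global solution, given by the evolution \eqref{evol} and the spectral transformations $\{a_{\vn,k}(t),b_{\vn,k}(t)\}\rightleftarrows\{d\mu_k(x,t)\}$.
\end{Theorem}

\begin{Remark}
As in \cite[Remark 1.2]{ADMV}, the initial values in the Cauchy problem are the recurrence coefficients of the given system at $t=0$.
\end{Remark}

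\begin{Remark}\label{edge}
The equations \eqref{mtoda} contain coefficients attached to $\vn\pm\ve_k$. At these indices \eqref{rec} involves polynomials, such as $P_{\vn+\ve_k-\ve_j}$, that need not exist under the local hypothesis. In Subsection~\ref{s:prel} we show that the coefficients still have a natural meaning, and we prove \eqref{mtoda} with no further normality assumption.
\end{Remark}

Two derivations of \eqref{mtoda} are given in \cite{ADMV}. The first introduces the type~I polynomials and their recurrence relation, and differentiates several biorthogonality integrals. The second finds $\dot P_\vm$ from a Pl\"ucker identity and then imposes compatibility with \eqref{rec}. The treatment closest to ours is in Doliwa's survey \cite[Section~4.3]{Dol1}. There the recurrence coefficients are expressed through moment determinants, and the Toda equations are reached by collecting the coefficient of $x^{|\vm|-1}$, a step that we also use.

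Our proof, in Subsection~\ref{s:time}, rests on one observation: \emph{the polynomial $xP_\vm-\dot P_\vm$ satisfies the same orthogonality relations as $P_\vm$}. It needs no type~I polynomials, no determinant formulas and no compatibility conditions. It passes through the derivatives of the norming constants and the subleading coefficients, which is a standard device for $r=1$ (see, e.g., \cite{BCE}, and \cite[Section~2.8]{Ismail}, \cite{VA22} for the classical case in general). We claim no novelty for the intermediate identities. In particular, the second formula in \eqref{two} is \cite[Theorem~2.1]{ADMV}. What is simplified is the way they are obtained.

The discrete-time counterpart of Theorem~\ref{T1} has the same proof.

\begin{Theorem}[{\cite[Theorem 1.5]{ADMV}}]\label{T2}
Let the indices $\vn$ and $\vn\pm\ve_1,\dots,\vn\pm\ve_r$ be normal for the measures $x^td\mu_j(x)$, $t\in\mathbb Z_+$, and denote the corresponding m-OPs by $P^t_\vm$. Then
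\begin{gather}\label{AB}
A^t_{\vm,k}=-\frac{P^t_{\vm+\ve_k}(0)}{P^t_\vm(0)},\qquad
B^t_{\vm,k}=-\frac{a^t_{\vm,k}P^t_{\vm-\ve_k}(0)}{P^t_\vm(0)}
\end{gather}
satisfy, at the site $\vn$ and for $1\le k\le r$,
\begin{gather}\label{dmtoda}
A^{t+1}_{\vn,k}+\sum_{j=1}^rB^{t+1}_{\vn,j}=A^t_{\vn,k}+\sum_{j=1}^rB^t_{\vn+\ve_k,j},\qquad
A^{t+1}_{\vn-\ve_k,k}B^{t+1}_{\vn,k}=A^t_{\vn,k}B^t_{\vn,k}.
\end{gather}
If the system is perfect for every $t\in\mathbb Z_+$, then \eqref{AB} is a global solution of \eqref{dmtoda}.
\end{Theorem}

We prove this in Section~\ref{sec:3}, where $xP_\vm^{t+1}$ takes the place of $xP_\vm-\dot P_\vm$. The first step there is the derivation of the Christoffel transformation from uniqueness, as in \cite[Sections~2.2 and~4.2]{Dol1}. Our continuous-time argument can be seen as the infinitesimal form of that step. A determinantal treatment of the discrete case is given in \cite{Dol2}.

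\section{The continuous-time multiple Toda lattice}\label{sec:2}

\subsection{Preliminaries}\label{s:prel}

In this subsection time is fixed. Let $V_\vm$ be the space of polynomials $f$, of any degree, with $\cL_j[x^if]=0$ for $0\le i<m_j$, $1\le j\le r$. For normal $\vm$ write
\begin{gather*}
P_\vm=x^{|\vm|}+p_\vm x^{|\vm|-1}+\cdots,\qquad h_{\vm,k}=\cL_k[x^{m_k}P_\vm],
\end{gather*}
where $p_{\vec 0}=0$ and dots stand for terms of lower degree.

Normality says that the square linear system \eqref{orth} for the coefficients of $P_\vm$ is invertible. Equivalently, $V_\vm$ contains no nonzero polynomial of degree less than $|\vm|$. Hence, for normal $\vm$ and any constant $c$, including $c=0$,
\begin{gather}\label{U}
f\in V_\vm,\quad f=cx^{|\vm|}+\cdots\qquad\Longrightarrow\qquad f=cP_\vm.
\end{gather}
If $\vm+\ve_k$ is normal too, then $h_{\vm,k}\ne0$, since otherwise $P_\vm$ would lie in $V_{\vm+\ve_k}$.

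Let $S_\vm$ denote the sum in \eqref{rec}. All that we need from the recurrence relation is
\begin{gather}
b_{\vm,k}=p_\vm-p_{\vm+\ve_k},\qquad a_{\vm,k}=\frac{h_{\vm,k}}{h_{\vm-\ve_k,k}}\quad(m_k\ge1),\label{ab}\\
xP_\vm-S_\vm\in V_\vm,\qquad S_\vm=\sum_{j=1}^ra_{\vm,j}\,x^{|\vm|-1}+\cdots.\label{S}
\end{gather}
To get \eqref{ab}, take the coefficient of $x^{|\vm|}$ in \eqref{rec}, or apply $\cL_k[x^{m_k-1}\,\cdot\,]$ to it. The inclusion in \eqref{S} holds because $P_{\vm+\ve_k}$ and $P_\vm$ belong to $V_\vm$.

\begin{Remark}\label{ext}
Here is the definition of the coefficients promised in Remark~\ref{edge} (see also \cite{KV} for recurrence relations when some indices are not normal). Assume only that $\vm$ is normal. If $m_j\ge1$, invertibility of the linear system gives a unique $T_j\in V_{\vm-\ve_j}$ of degree less than $|\vm|$ with $\cL_j[x^{m_j-1}T_j]=h_{\vm,j}$. If $m_j=0$, put $T_j=0$. Let $a_{\vm,j}$ be the coefficient of $x^{|\vm|-1}$ in $T_j$, and let $S_\vm=\sum_jT_j$.

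Then \eqref{S} holds, because $\cL_j[x^i\,\cdot\,]$ takes the same value on $xP_\vm$ and on $S_\vm$, namely $0$ for $i<m_j-1$ and $h_{\vm,j}$ for $i=m_j-1$. If $\vm-\ve_j$ is normal, \eqref{U} gives $T_j=a_{\vm,j}P_{\vm-\ve_j}$, and hence the second formula in \eqref{ab}. If $\vm+\ve_k$ is normal, define $b_{\vm,k}$ by \eqref{ab}; then \eqref{U} gives $xP_\vm-S_\vm-P_{\vm+\ve_k}=b_{\vm,k}P_\vm$.

This proves \eqref{rec}, with these coefficients, whenever the indices in it are normal. Moreover, \eqref{S} holds at every normal index, and each formula in \eqref{ab} holds as soon as its two indices are normal. In \eqref{AB} the product $a_{\vm,k}P_{\vm-\ve_k}$ is to be read as $T_k$.
\end{Remark}

\subsection{Time dynamics}\label{s:time}

We now prove \eqref{mtoda}. The moments of \eqref{evol} can be differentiated under the integral sign, since $e^{-tx}\le e^{-t_0x}+e^{-t_1x}$ for $t_0\le t\le t_1$. Let $\vm$ be normal on an interval of time. Then $P_\vm$ is differentiable in $t$, because its coefficients solve an invertible linear system whose entries are moments. Put
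\begin{gather*}
F=xP_\vm-\dot P_\vm=x^{|\vm|+1}+p_\vm x^{|\vm|}+\cdots,
\end{gather*}
where we used $\deg\dot P_\vm<|\vm|$. By the product rule,
\begin{gather}\label{key}
\cL_j[x^iF]=-\frac{d}{dt}\cL_j[x^iP_\vm],\qquad i\ge0.
\end{gather}
The right-hand side vanishes for $i<m_j$, so $F\in V_\vm$. Applying \eqref{U} to $F-P_{\vm+\ve_k}$ and to $F-(xP_\vm-S_\vm)$, we find
\begin{gather}\label{two}
F=P_{\vm+\ve_k}+b_{\vm,k}P_\vm,\qquad \dot P_\vm=S_\vm,
\end{gather}
the first identity provided that $\vm+\ve_k$ is normal. Apply $\cL_k[x^{m_k}\,\cdot\,]$ to the first identity, using \eqref{key}, and take the coefficient of $x^{|\vm|-1}$ in the second:
\begin{gather}\label{hp}
\dot h_{\vm,k}=-b_{\vm,k}h_{\vm,k},\qquad \dot p_\vm=\sum_{j=1}^ra_{\vm,j}.
\end{gather}
In view of \eqref{ab}, this gives
\begin{gather*}
\dot a_{\vn,k}=\frac{d}{dt}\frac{h_{\vn,k}}{h_{\vn-\ve_k,k}}=a_{\vn,k}(b_{\vn-\ve_k,k}-b_{\vn,k}),\qquad
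\dot b_{\vn,k}=\dot p_\vn-\dot p_{\vn+\ve_k}=\sum_{j=1}^r(a_{\vn,j}-a_{\vn+\ve_k,j}).
\end{gather*}
For $n_k=0$ the first equation of \eqref{mtoda} is trivial, since $a_{\vn,k}=0$. Thus \eqref{mtoda} is proved, and only the normality of $\vn$ and $\vn\pm\ve_k$ has been used.

\subsection{The Cauchy problem}\label{s:cauchy}

Let the system be perfect for $t\ge0$. Then Subsection~\ref{s:time} applies to every $\vn$ on $[0,\infty)$, so the recurrence coefficients of \eqref{evol} form a global solution with the required initial values. It remains to construct this solution from those values.

At $t=0$, the relation \eqref{rec} with $\vm=l\ve_j$ and $k=j$ is a three-term recurrence. It generates from the initial values the basis $\{P_{l\ve_j}\}_{l\ge0}$ of the space of polynomials. Since $\cL_j[P_{l\ve_j}]=0$ for $l\ge1$, all moments of $d\mu_j(x,0)$ are determined up to the common factor $\cL_j[1]\ne0$, which does not affect the m-OPs. The measures \eqref{evol} are finite for $t$ near $0$, so the Fourier transform of $d\mu_j(x,0)$ is analytic in a strip around the real axis. Hence the moments determine the measure.

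We now multiply the measures by $e^{-tx}$, solve \eqref{orth} at time $t$, and read off $a_{\vn,k}(t)$ and $b_{\vn,k}(t)$ from \eqref{ab}. Theorem~\ref{T1} is proved. \qed

\begin{Remark}
The global statement remains true if the moments exist only for $t\ge0$, with right derivatives at $t=0$. The moment problem at $t=0$ may then be indeterminate, as it may for $r=1$. In that case every choice of representing measures that satisfies the hypothesis for $t\ge0$ gives a global solution with the prescribed initial values.
\end{Remark}

\subsection{Example}

The situation of Remark~\ref{edge} does occur. Let $\mu_1$, $\mu_2$, $\mu_3$ be the Gaussian probability measures with means $0$, $0$, $1$ and variances $1$, $2$, $1$. The index $\vn=(1,0,1)$ and its five neighbors in $\mathbb Z_+^3$ are normal at $t=0$, and hence nearby. For $\vm=\vn+\ve_2=(1,1,1)$, however, the index $\vm-\ve_3=(1,1,0)$ is not normal at $t=0$, because $\mu_1$ and $\mu_2$ have the same mean. At $t=0$, Remark~\ref{ext} gives
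\begin{gather*}
P_\vm=x^3-4x,\qquad T_3=2x,\qquad (a_{\vm,1},a_{\vm,2},a_{\vm,3})=(1,4,0).
\end{gather*}
Solving \eqref{orth} directly yields $p_\vm(t)=5t+O(t^2)$, in agreement with \eqref{hp}.

\section{The discrete-time multiple Toda lattice}\label{sec:3}

\subsection{The Christoffel transformation}

A superscript $t$ now refers to the measures $x^td\mu_j(x)$. Let $\vm$ be normal at times $t$ and $t+1$. Then $P^t_\vm(0)\ne0$, since otherwise $P^t_\vm/x$ would be a nonzero element of $V^{t+1}_\vm$ of degree less than $|\vm|$. For $F=xP_\vm^{t+1}$, the analogue of \eqref{key} is
\begin{gather*}
\cL_j^t[x^iF]=\cL_j^{t+1}[x^iP^{t+1}_\vm],\qquad i\ge0,
\end{gather*}
so $F\in V_\vm^t$. The same two applications of \eqref{U} give
\begin{gather*}
F-P^t_{\vm+\ve_k}=\big(p_\vm^{t+1}-p^t_{\vm+\ve_k}\big)P^t_\vm,\qquad
F-\big(xP^t_\vm-S^t_\vm\big)=\big(p^{t+1}_\vm-p^t_\vm\big)P^t_\vm,
\end{gather*}
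the first identity provided that $\vm+\ve_k$ is normal at time $t$. Put $x=0$ in both identities, and also apply $\cL^t_k[x^{m_k}\,\cdot\,]$ to the first. In the notation \eqref{AB}, the result is
\begin{gather}\label{dhp}
A^t_{\vm,k}=p_\vm^{t+1}-p^t_{\vm+\ve_k}=\frac{h^{t+1}_{\vm,k}}{h^t_{\vm,k}},\qquad
\sum_{j=1}^rB^t_{\vm,j}=p^t_\vm-p^{t+1}_\vm.
\end{gather}

\subsection{Discrete-time dynamics}

By \eqref{dhp}, both sides of the first equation in \eqref{dmtoda} equal $p^{t+1}_\vn-p^{t+1}_{\vn+\ve_k}$. The second equation is trivial if $n_k=0$, since then $B^t_{\vn,k}=0$ for all $t$. If $n_k\ge1$, then \eqref{AB} gives $A^t_{\vn-\ve_k,k}B^t_{\vn,k}=a^t_{\vn,k}$ for all $t$, so by \eqref{ab} and \eqref{dhp},
\begin{gather*}
A^{t+1}_{\vn-\ve_k,k}B^{t+1}_{\vn,k}=\frac{h^{t+1}_{\vn,k}}{h^{t+1}_{\vn-\ve_k,k}}
=\frac{A^t_{\vn,k}}{A^t_{\vn-\ve_k,k}}\,a^t_{\vn,k}=A^t_{\vn,k}B^t_{\vn,k}.
\end{gather*}
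If the system is perfect at all times, this applies at every site. Theorem~\ref{T2} is proved. \qed

\end{document}
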